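\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textsc{Optimal free boundary regularity for a\\ tumor growth model with obstacle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study viscosity solutions of a free boundary problem of Bevilacqua and Carducci, in which a tumor travels along a constant vector $V$ and cannot enter an obstacle $K$. If $V$ points out of $K$ and makes an angle $\vartheta$ with $\pa K$, we prove that the free boundary is $C^{1,\vartheta/\pi}$ at contact points, in every dimension. The exponent is sharp, and this confirms their conjecture. We also describe the branching points, and show that $C^{1,\alpha}$ regularity fails at every branching point where $V$ does not point out of $K$. In the interior, we give a necessary and sufficient condition for analyticity which involves neither flatness nor non-degeneracy.
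\end{abstract}

\tableofcontents

\section{Introduction}

In the free boundary description of tissue growth, the tumor is the positivity set of a pressure, and its boundary moves by Darcy's law. This Hele-Shaw flow arises from porous medium models in the incompressible limit \cite{PQV}. Bevilacqua and Carducci \cite{BC} studied its traveling waves in the presence of a region which the tumor cannot invade. We determine the optimal regularity of the free boundary in their problem.

\subsection{The model and earlier results}

Let $d\ge2$, let $\B\subset\R^d$ be a smooth bounded open set, let $K\subset\overline\B$ be a compact set with smooth boundary, and put $D=\B\setminus K$. Given $V\ne0$, we consider viscosity solutions $u\ge0$ of
\begin{equation}\label{P}
\left\{\begin{aligned}
&\Delta u=0&&\text{in }\Omega:=\{u>0\},\\
&|\nabla u|^2=\nabla u\cdot V&&\text{on }\pa\Omega\cap D,\\
&|\nabla u|^2\ge\nabla u\cdot V&&\text{on }\pa\Omega\cap K\cap\B,\\
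&u=0&&\text{in }K.
\end{aligned}\right.
\end{equation}
Dividing $u$ and $V$ by $|V|$, we assume that $|V|=1$. The points of $\pa\Omega\cap K\cap\B$ are \emph{contact points}. Those which are limits of points of $\pa\Omega\cap D$ are \emph{branching points}. Near any other contact point, $\Omega$ coincides with $D$. We denote by $\nu_K$ the outer unit normal of $K$ and set
\[
\omega(x):=V\cdot\nu_K(x),\qquad \gamma(x):=\frac1\pi\arcsin\omega(x).
\]
These are Lipschitz functions on $\pa K$, which we extend to a neighborhood by the nearest point projection.

In \cite{BC}, solutions are constructed by Perron's method, and flat interior free boundaries with normal $\nu$ are shown to be analytic if $V\cdot\nu>0$. The boundary result \cite[Theorem 1.3]{BC} states that $\pa\Omega$ is $C^{1,\alpha}$, for some unspecified $\alpha>0$, near contact points with $\omega>0$. Its proof linearizes \eqref{P} to a thin obstacle problem with an oblique boundary condition. The authors conjecture that the sharp exponent for \eqref{P} is the optimal exponent of that linear problem.

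The linear problem is the extension of the obstacle problem for $(-\Delta)^{1/2}+b\cdot\nabla$, where $\omega b$ is the tangential part of $V$. Fern\'andez-Real and Ros-Oton \cite{FR} studied its regular points. Figalli, Ros-Oton and Serra \cite{FRS} reached its optimal exponent $\frac12-\frac1\pi\arctan|b|$, which equals $\gamma$. For the Bernoulli condition $|\nabla u|=1$, Chang-Lara and Savin \cite{CLS} proved $C^{1,1/2}$ regularity at contact points by a frequency formula. Very recently, Spadaro \cite{Sp} proved $C^{1,1/2}$ regularity for variational quasilinear thin obstacle problems. For non-variational boundary obstacle problems, the class to which \eqref{P} leads, he obtains an exponent which is not explicit.

Problem \eqref{P} is also a local form of the dam problem \cite{Bai}: $V$ is gravity, $K$ is the air, and the contact set is the seepage face. For weak solutions of the dam problem, interior regularity was studied by Alt \cite{Alt}, and the behavior at the fixed boundary in the plane by Alt and Gilardi \cite{AG}.

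\subsection{Main results}

In the following statements $u$ is any viscosity solution of \eqref{P}, and $\nu$ is the inner unit normal of $\Omega$. We begin with the interior.

\begin{theorem}[Interior regularity]\label{T1}
For $x_0\in\pa\Omega\cap D$ the following are equivalent:
\begin{enumerate}
\item[(i)] there is $t>0$ such that $[x_0-tV,x_0]\subset D$ and $x_0-tV\notin\overline\Omega$;
\item[(ii)] near $x_0$, the set $\Omega$ is one side of an analytic hypersurface, $V\cdot\nu>0$, and $u$ is analytic in $\overline\Omega$;
\item[(iii)] near $x_0$, the set $\pa\Omega$ is a $C^{1,\alpha}$ hypersurface for some $\alpha>0$.
\end{enumerate}
In particular, the interior singular set is a union of segments which start on $\pa D$ and have direction $V$.
\end{theorem}

Singular segments do occur. In Appendix \ref{A2} we construct one which ends at a point where $u$ has the unique blow-up $(x\cdot V)^+$. Hence the convergence to a half-plane solution in \cite[Theorem 1.2]{BC} must be understood as flatness, as in \cite[Theorem 3.1]{BC}. Locally uniform convergence is not enough.

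Our main result proves the conjecture, and shows that the hypothesis $\omega>0$ is necessary at branching points.

\begin{theorem}[Optimal regularity at contact points]\label{T2}
Let $x_0$ be a contact point.
\begin{enumerate}
\item[(a)] If $\omega(x_0)>0$, there are $\rho,C>0$ such that $\pa\Omega\cap B_\rho(x_0)$ is a $C^1$ graph and
\begin{equation}\label{opt}
|\nu(x)-\nu(y)|\le C|x-y|^{\gamma(x)}\qquad\text{for all }x,y\in\pa\Omega\cap B_\rho(x_0).
\end{equation}
\item[(b)] If $\omega(x_0)\le0$ and $x_0$ is a branching point, then $\pa\Omega$ is not a $C^{1,\alpha}$ hypersurface near $x_0$ for any $\alpha>0$. If moreover $\omega(x_0)<0$, it is not a $C^1$ hypersurface.
\item[(c)] In every dimension, every value $\omega(x_0)\in[-1,1]$ occurs at a branching point of a solution with a flat obstacle. For each positive value there is such a solution for which \eqref{opt}, with $x=x_0$, fails for all exponents larger than $\gamma(x_0)$.
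\end{enumerate}
\end{theorem}

Thus, if $\gamma\ge\gamma_0>0$ near $x_0$, then $\pa\Omega$ is $C^{1,\gamma_0}$ there, and so is $u$ in $\overline\Omega$, by Schauder estimates. The proof also gives the rate at which the free boundary leaves the obstacle.

\begin{theorem}[Structure of the branching set]\label{T3}
Let $x_0=0$ be a branching point with $\omega(0)>0$. Write $\pa\Omega$ and $\pa K$ as the graphs of $f\ge g$ over the tangent plane $\nu_K(0)^\perp$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] There are $c>0$ and a unit vector $e\perp\nu_K(0)$ such that
\[
(f-g)(x')=c\,(x'\cdot e)_+^{1+\gamma_e}+o(|x'|^{1+\gamma_e}),\qquad \gamma_e=\frac12+\frac1\pi\arctan\frac{V\cdot e}{\omega(0)}.
\]
\item[(ii)] $(f-g)(x')=O(|x'|^{2-\eps})$ for every $\eps>0$.
\end{enumerate}
The points of type (i) form a relatively open subset of the branching set. This subset is locally a $(d-2)$-dimensional $C^{1,\sigma}$ submanifold of $\pa K$, for some $\sigma>0$, with normal $e$.
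\end{theorem}

We do not study the size of the set of points of type (ii), nor the shape of the singularities in Theorem \ref{T2}(b).

\subsection{Difficulties and strategy of the proof}

\emph{Interior regularity.} Viscosity solutions may be degenerate, and nothing is known a priori about the measure of $\pa\Omega$. We use sup- and inf-convolutions to prove two distributional inequalities. Under condition (i), they force the Baiocchi transform to solve the classical obstacle problem. From there the argument is Alt's \cite{Alt}.

\medskip\noindent
\emph{Boundary regularity.} We first prove $C^{1,\alpha}$ regularity for a small $\alpha$. This is the statement of \cite[Theorem 1.3]{BC}, and we give a short direct proof with an oblique barrier. A hodograph transform then leads to a quasilinear thin obstacle problem with a non-symmetric linearization.

\medskip\noindent
\emph{The endpoint exponent.} We have no frequency formula, and the exponent depends both on the point and on the orientation of the branching set. We adapt the blow-up scheme developed for nonlocal operators in \cite{CRS,FR,FRS}. Unlike those works, we have no a priori semiconvexity, and the coefficients depend on the solution and are only H\"older continuous. We use the divergence structure instead. It gives compactness, it gives convexity in the limit, and it allows us to flatten a Lipschitz branching set.

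\section{Preliminaries on viscosity solutions}

Put $F(\xi)=|\xi|^2-\xi\cdot V$, $u_{x_0,r}(x)=u(x_0+rx)/r$ and $u_r=u_{0,r}$. We use the definition of \cite{BC}.

\begin{definition}
A continuous function $u\ge0$ in $\B$ is a viscosity solution of \eqref{P} if it vanishes on $K$, is harmonic in $\Omega$, and satisfies the following for every smooth $\varphi$:
\begin{itemize}
\item if $\varphi$ touches $u$ from below at $x\in\pa\Omega\cap D$, then $F(\nabla\varphi(x))\le0$;
\item if $\varphi^+$ touches $u$ from above at $x\in\pa\Omega\cap\B$, then $F(\nabla\varphi(x))\ge0$.
\end{itemize}
\end{definition}

Solutions are subharmonic in $\B$. From \cite{BC} we need only two facts, both proved with elementary barriers. Solutions are locally Lipschitz \cite[Remark 2.15]{BC}, and by \cite[Lemma 2.4]{BC}
\begin{equation}\label{mono}
x\in\Omega,\quad t>0,\quad[x,x+tV]\subset D\qquad\Longrightarrow\qquad x+tV\in\Omega.
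\end{equation}
The definition gives a comparison principle at once. If $O\subset D$ is open, $O\Subset\B$, and $\varphi$ is smooth on $\overline O$, then
\begin{equation}\label{comp}
\Delta\varphi>0\text{ in }O,\quad F(\nabla\varphi)>0\text{ on }\pa\Omega\cap O\qquad\Longrightarrow\qquad\min_{\overline O}(u-\varphi)=\min_{\pa O}(u-\varphi).
\end{equation}
As usual, one may also test with first order expansions.

\begin{lemma}\label{planes}
Let $0\in\pa\Omega\cap\B$ and $\xi\in\R^d$.
\begin{enumerate}
\item[(a)] If $0\in D$ and $u(x)\ge\xi\cdot x+o(|x|)$, then $F(\xi)\le0$.
\item[(b)] If $u(x)\le\xi\cdot x+o(|x|)$ for $x\in\overline\Omega$, then $F(\xi)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails, so that $\xi\ne0$. Let $q=2d\,(x\cdot\xi)^2/|\xi|^2-|x|^2$ and $0<t\ll s\ll1$. Then $\Delta q>0$, and $s|\xi\cdot x|>tq$ on $\pa B_1$.

For (a), take $\varphi=(1-s)\xi\cdot x+tq$. It satisfies $F(\nabla\varphi)>0$ in $B_1$ and $\varphi<(\xi\cdot x)^+$ on $\pa B_1$. For small $r$ we get $u_r>\varphi$ on $\pa B_1$ and $u_r(0)=\varphi(0)$, against \eqref{comp}.

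For (b), take $\varphi=(1+s)\xi\cdot x-tq$, so that $F(\nabla\varphi)<0$ in $B_1$. On $E=r^{-1}\overline\Omega\cap\overline B_1$ we have $0\le u_r\le\xi\cdot x+o(1)$. Hence $u_r<\varphi$ on $E\cap\pa B_1$ for small $r$. Since $\Delta\varphi<0$, the maximum $c\ge0$ of $u_r-\varphi$ on $E$ is attained at a free boundary point in $B_1$. There $(\varphi+c)^+$ touches $u_r$ from above, a contradiction.
\end{proof}

\section{Interior regularity of the free boundary}

In this section we prove Theorem \ref{T1}. We first pass from the viscosity formulation to a distributional one, and then integrate along $V$.

\subsection{Distributional inequalities}

\begin{proposition}\label{weak}
In the sense of distributions in $D$, we have $\pa_V\chi_{\overline\Omega}\le\Delta u\le\pa_V\chi_\Omega$.
\end{proposition}

\begin{proof}
We work in a relatively compact subset of $D$. For small $\delta>0$, let $\tilde u(x)$ be either the minimum or the maximum of $u$ on $\overline B_\delta(x)$. Then $\tilde u$ is Lipschitz. In the first case, $E:=\{\tilde u>0\}=\{\dist(\cdot,\{u=0\})>\delta\}$ and $\tilde u$ is superharmonic in $E$. In the second, $E=\{\dist(\cdot,\Omega)<\delta\}$ and $\tilde u$ is subharmonic.

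\medskip\noindent\emph{Step 1. The measure $\Delta\tilde u$.}
Let $S\supset\pa E$ be the $\delta$-level set of the relevant distance function. By the coarea formula, for almost every $\delta$ the set $S$ has locally finite $\mathcal H^{d-1}$ measure, and the distance is differentiable, with unit gradient, at $\mathcal H^{d-1}$-almost every point of $S$. For such $\delta$, the set $E$ has locally finite perimeter and $D\chi_E=n\,\mathcal H^{d-1}|_S$, where $n$ is the inner normal.

Covering a compact set $S'\subset S$ by small balls, we get cut-off functions $\eta$ which equal $1$ near $S'$, have supports shrinking to $S'$, and satisfy $\int|\nabla\eta|\le C\mathcal H^{d-1}(S')+o(1)$. Recall that $\nabla\tilde u$ is bounded and that $\Delta\tilde u$ has a sign off $S$. Multiplying test functions by $1-\eta$ shows that $\Delta\tilde u$ has locally finite mass off $S$. Multiplying them by $\eta$ shows that the remaining part is $q\,\mathcal H^{d-1}|_S$, with $q$ bounded.

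By differentiation of measures, at $\mathcal H^{d-1}$-almost every $x\in S$, each blow-up of $\tilde u$ vanishes on $\{z\cdot n\le0\}$ and has Laplacian $q(x)\mathcal H^{d-1}|_{n^\perp}$. It therefore equals $q(x)(z\cdot n)^+$. Hence $q\ge0$ and
\[
\tilde u(x+z)=q(x)(z\cdot n)^++o(|z|).
\]

\noindent\emph{Step 2. The density $q$.}
In the case of the minimum, $y=x-\delta n$ lies on $\pa\Omega$ and $u(y+z)\ge\tilde u(x+z)$. Lemma \ref{planes}(a) gives $q^2\le q\,n\cdot V$, and \eqref{mono} gives $n\cdot V\ge0$. So $q\le n\cdot V$, and $\Delta\tilde u\le\pa_V\chi_E$.

In the case of the maximum, $y=x+\delta n$ lies on $\pa\Omega$ and $u(y+z)\le\tilde u(x+z)$. Since $B_\delta(x)\cap\Omega=\emptyset$, we have $z\cdot n\ge-|z|^2/(2\delta)$ whenever $y+z\in\overline\Omega$. Thus Lemma \ref{planes}(b) applies to $\xi=(q+\eps)n$ for every $\eps>0$. So $q\ge n\cdot V$, and $\Delta\tilde u\ge\pa_V\chi_E$.

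As $\delta\to0$, $\tilde u$ tends to $u$, while $\chi_E$ tends to $\chi_\Omega$ in the first case and to $\chi_{\overline\Omega}$ in the second.
\end{proof}

\subsection{The Baiocchi transform}

We recall the classical facts about solutions $w\ge0$ of $\Delta w=\chi_{\{w>0\}}$ in a ball centered at a free boundary point; see \cite{PSU}. They satisfy universal interior $C^{1,1}$ bounds. If $w$ is monotone in an open cone of directions, then in a smaller ball the free boundary is a $C^{1,\alpha}$ graph, with bounds depending only on the cone, the radius and $d$ \cite{Caf,AC}. It is then analytic \cite{KN}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x_0=0$ and $V=e_d$, and assume (i). Choose a cylinder $Q=B'_\rho\times(-t,\rho)\Subset D$ such that $u$ vanishes near its bottom, and set
\[
w(x)=\int_{-t}^{x_d}u(x',s)\,ds.
\]
Given $0\le\zeta\in C_c^\infty(Q)$, test Proposition \ref{weak} with $\int_{x_d}^\rho\zeta(x',s)\,ds$, cut off near the bottom. This gives $\chi_{\overline\Omega}\le\Delta w\le\chi_\Omega$. By \eqref{mono}, $\{w>0\}=\Omega\cap Q$. Hence $\Delta w=\chi_{\{w>0\}}$ in $Q$.

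Let $B_{2r}\Subset Q$. The continuous function $w+|\nabla w|$ vanishes on $\{u=0\}$. So there is $N$ such that
\begin{equation}\label{alt}
w+|\nabla w|\le Nu+\frac{r^2}{2d}\qquad\text{in }\overline B_{2r}.
\end{equation}
For $y\in\Omega\cap B_r$ and $|e|\le1$, the function $Nu+e\cdot\nabla w-w+|x-y|^2/(2d)$ is harmonic in $\Omega\cap B_r(y)$ and non-negative on the boundary of this set. Evaluating at $y$, we get $(Ne_d+e)\cdot\nabla w\ge0$ in $B_r$. Thus $\pa\Omega$ is an analytic graph in the direction $e_d$ near $0$, and (ii) follows.

Clearly (ii) implies (iii). Assume (iii). Each side of $\pa\Omega$ lies either in $\Omega$ or outside $\overline\Omega$, and at least one lies in $\Omega$. If the side with inner normal $n$ lies in $\Omega$, Schauder estimates and Hopf's lemma give $u\ge c\,x\cdot n+o(|x|)$ with $c>0$. By Lemma \ref{planes}(a), $V\cdot n>0$. Hence the other side lies outside $\overline\Omega$, and (i) holds.

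Finally, if (i) fails, the backward segment from $x_0$ to $\pa D$ lies in $\pa\Omega$, by \eqref{mono}, and (i) fails at all its points.
\end{proof}

The same proof is quantitative for flat solutions.

\begin{corollary}\label{flat}
For every $\delta>0$ there are $\eps,c,\alpha,C>0$ with the following property. Let $u$ solve \eqref{P} in $B_1$ with $K=\emptyset$, $V=e_d$ and $0\in\pa\Omega$. Suppose that $(\xi\cdot x-\eps)^+\le u\le(\xi\cdot x+\eps)^+$, where $|\xi|\le1$ and $\xi_d\ge\delta$. Then $\pa\Omega$ is a graph over $B_c'$ with $C^{1,\alpha}$ norm at most $C$.
\end{corollary}

\begin{proof}
Take $t=1/2$, $\rho=\delta/4$ and $r=\delta/16$ above. The $C^{1,1}$ bound gives $w+|\nabla w|\le C(\xi\cdot x+\eps)^+\le C(u+2\eps)$ in $B_{2r}$. So for small $\eps$, \eqref{alt} holds with $N=N(d,\delta)$.
\end{proof}

\section{Boundary regularity at contact points}

In this section we prove Theorem \ref{T2}(a),(b) and Theorem \ref{T3}, using Theorem \ref{thin} below. We identify the blow-up at a branching point, prove $C^{1,\alpha}$ regularity for a small $\alpha$, and apply a hodograph transform. Theorem \ref{T2}(c) is proved in Appendix \ref{A1}.

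\subsection{Blow-ups at branching points}

Near a given contact point, fix a smooth function $\Psi$ such that $D=\{\Psi>0\}$, $\Delta\Psi=0$ in $D$ and $\nabla\Psi\ne0$. When working at a branching point $z$, we choose coordinates with $z=0$ and $\nu_K(0)=e_d$. We also multiply $\Psi$ by a constant so that $\nabla\Psi(0)=e_d$, and write $\omega=\omega(0)$. Then $\Psi_r(x)=\Psi(rx)/r$ satisfies $|D^2\Psi_r|\le Cr$, uniformly in $z$. Put $D_r=r^{-1}D$.

\begin{lemma}\label{blow}
If $0$ is a branching point, then $u(x)=\omega^+x_d^++o(|x|)$, and $s(r):=\sup_{D\cap B_r}u/\Psi$ tends to $\omega^+$ as $r\to0$.
\end{lemma}

\begin{proof}
The first part follows \cite[Lemma 11.17]{CS}. Since $u$ is Lipschitz, $s(r)$ is finite, and it decreases to some $s_0\ge0$ as $r\downarrow0$. Every blow-up $u_0=\lim u_{r_j}$ satisfies $u_0\le s_0x_d^+$. Suppose that the inequality is strict at $\bar x$, and let $R=2|\bar x|+2$. The functions $s(Rr_j)\Psi_{r_j}-u_{r_j}$ are non-negative and superharmonic in $D_{r_j}\cap B_R$, and uniformly positive near $\bar x$. By Hopf's lemma they exceed $c\Psi_{r_j}$ in $D_{r_j}\cap B_1$, with $c>0$ fixed. Then $s(r_j)\le s(Rr_j)-c$, which is impossible. Hence $u=s_0x_d^++o(|x|)$.

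Lemma \ref{planes}(b), with $\xi=(s_0+\eps)e_d$, gives $s_0\ge\omega^+$. Suppose that $s_0>s_1>\omega^+$. For $y\in\pa D_r\cap B_{1/2}$ let
\[
\varphi=s_1\Psi_r+\eta\,(2d\,\Psi_r^2-|x-y|^2).
\]
Take $\eta$ small and then $r$ small. In $D_r\cap B_1$ we have $\Delta\varphi>0$ and $F(\nabla\varphi)>0$, and on its boundary $\varphi\le u_r$. By \eqref{comp}, $u_r\ge\varphi$. Given $x\in D_r\cap B_{1/4}$, choose $y$ to be its projection on $\pa D_r$. Then $u_r(x)\ge\varphi(x)>0$. So $0$ is not a branching point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Suppose that $\pa\Omega$ is a $C^1$ hypersurface near $x_0$. It is tangent to $\pa K$ at $x_0$, and $\Omega$ is the side into which $\nu_K$ points. If $\omega(x_0)<0$, then $x_0-tV\in\Omega$ for small $t>0$. By \eqref{mono}, $\Omega$ contains $D$ near $x_0$, so $x_0$ is not a branching point. If $\omega(x_0)=0$ and $\pa\Omega$ is $C^{1,\alpha}$, then Hopf's lemma contradicts $u=o(|x-x_0|)$.
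\end{proof}

\subsection{The free boundary is a $C^{1,\alpha}$ graph}

From now on $\omega>0$, and we write $V=\omega\,(b,1)$ with $b\in\R^{d-1}$.

\begin{lemma}[Improvement of flatness]\label{iof}
For every $\delta>0$ there are $\theta\in(0,\frac14]$, $\lambda\in[\frac12,1)$, $N\ge2$ and $\eps_0>0$ with the following property. Let $0$ be a branching point with $\omega\ge\delta$. Suppose that $0<\eps\le\eps_0$, $|D^2\Psi|\le\eps^2$ in $B_1$, and
\begin{equation}\label{H}
\omega\Psi-N\eps\le u\le(\omega+\eps)\Psi\qquad\text{in }D\cap B_1.
\end{equation}
Then $u_\theta$ and $\Psi_\theta$ satisfy the same hypotheses with $\lambda\eps$ in place of $\eps$.
\end{lemma}

\begin{proof}
We choose $\theta$, $N$, $\lambda$ and $\eps_0$ in this order. The condition on $\Psi_\theta$ holds because $\theta\le\lambda^2$.

The function $q=(\omega+\eps)\Psi-u$ is superharmonic in $D\cap B_1$ and harmonic where $\Psi>N\eps/\omega$. It satisfies $0\le q\le2N\eps$. Put $m=q(e_d/2)$. Harnack's inequality and Hopf's lemma give
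\begin{equation}\label{hopf}
q\ge c_1m\Psi\quad\text{in }D\cap B_{1/2},\qquad q\le C_tm\quad\text{on }\{\Psi=t\}\cap B_{1/2},
\end{equation}
provided $t\ge2N\eps/\omega$. Here $c_1=c_1(d)$ and $C_t=C(d,t)$. The first inequality and Lemma \ref{blow} imply $m\le\eps/c_1$.

\medskip\noindent\emph{Step 1. A barrier.}
Let $\Pi x=x'+x_db$, $M=d+|b|^2$ and $O_t=\{0<\Psi<t\}\cap B_{1/2}$. For $y\in\pa D\cap B_{1/8}$ define
\[
Q_y=|\Pi(x-y)|^2-M\Psi^2,\qquad\varphi_y=\Big(\omega+\frac\eps2\Big)\Psi-32N\eps\,Q_y.
\]
Then $\Delta\varphi_y>0$ in $O_t$. With $W=\omega(-b,1)$, we have $F(\omega e_d+\xi)=W\cdot\xi+|\xi|^2$ and $\Pi W=0$. On $\pa\Omega\cap O_t$ we have $\Psi\le N\eps/\omega$, and therefore
\[
F(\nabla\varphi_y)=\frac{\omega\eps}2+O(N^2\eps^2)>0.
\]
Now $u-\varphi_y=\frac\eps2\Psi-q+32N\eps Q_y$. This is non-negative on $\pa D$. It is also non-negative on $\pa O_t\cap\pa B_{1/2}$, since $Q_y\ge1/16$ there when $t\le t_0(d,\delta)$. Using \eqref{hopf} on $\{\Psi=t\}$, and then \eqref{comp}, we obtain
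\begin{equation}\label{bar}
u\ge\varphi_y-\Big(C_tm+32NM\eps t^2-\frac{\eps t}2\Big)^+\qquad\text{in }O_t.
\end{equation}

\noindent\emph{Step 2. The lower bound.}
Take $y=0$ and $t=2\theta$ in \eqref{bar}. In $D\cap B_\theta$ we get
\[
u\ge\omega\Psi-\big(160NM\theta^2+C_{2\theta}/c_1\big)\eps\ge\omega\Psi-\tfrac12N\theta\eps,
\]
if we first choose $\theta$ small and then $N$ large.

\medskip\noindent\emph{Step 3. The upper bound.}
Now fix $t\le t_0$ with $32NMt\le1/4$, and suppose that $C_tm\le\eps t/4$. Then \eqref{bar} gives $u\ge\varphi_y$ in $O_t$ for all $y$. Given $x\in D$ close to $0$, choose $y\in\pa D$ with $\Pi(x-y)=0$. Then $u(x)>0$, which is impossible since $0$ is a branching point. Hence $m\ge c_2\eps$, with $c_2=t/(4C_t)$. By \eqref{hopf}, $u\le(\omega+\lambda\eps)\Psi$ in $D\cap B_{1/2}$, where $\lambda=\max\{\frac12,1-c_1c_2\}$.
\end{proof}

\begin{proposition}\label{C1a}
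Let $x_0$ be a branching point with $\omega(x_0)>0$. Near $x_0$, the free boundary is a $C^{1,\alpha}$ graph and $u\in C^{1,\alpha}(\overline\Omega)$, for some $\alpha>0$. Both are analytic away from $K$, the conditions in \eqref{P} hold pointwise, and $\nabla u=\omega\nu_K$ at branching points.
\end{proposition}

\begin{proof}
By Lemma \ref{blow} at $x_0$ and the continuity of $\omega$ and $\nabla\Psi$, there is $r_0$ such that $u_{z,r_0}$ satisfies the hypotheses of Lemma \ref{iof}, with $\eps=\eps_0$, for every branching point $z\in B_{r_0}(x_0)$. Iteration gives, with $\theta^{\alpha_1}=\lambda$,
\begin{equation}\label{point}
|u(x)-\omega(z)\,(x-z)\cdot\nu_K(z)|\le C|x-z|^{1+\alpha_1}\qquad\text{in }\overline D\cap B_{r_0}(z).
\end{equation}
For the rest of this proof, rotate so that $V=e_d$ and $K=\{x_d\le g(x')\}$ near $x_0$. By \eqref{mono} and \eqref{point}, $\Omega=\{x_d>f(x')\}$ in a small cylinder, with $f\ge g$. For each branching point $z$, \eqref{point} gives
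\begin{equation}\label{fl}
|f(x')-\ell_z(x')|\le C|x'-z'|^{1+\alpha_1},
\end{equation}
where $\ell_z$ is the affine function tangent to $g$ at $z'$.

Given $x'$, let $z$ be a branching point which minimizes $r=|x'-z'|$, and suppose that $r>0$. The contact set is closed, and it is open in $\pa K$ away from the branching points. Hence either $f=g$ in $B_r'(x')$, or there are no contact points above this ball. In the second case $u$ solves the problem without obstacle in $B_r(x)$, where $x=(x',f(x'))$. By \eqref{point}, Corollary \ref{flat} applies to $u_{x,r}$. Interpolating its bound with \eqref{fl}, we find $\alpha\in(0,\alpha_1)$ such that
\[
|\nabla f(x')-\nabla g(z')|\le Cr^\alpha,\qquad[\nabla f]_{C^\alpha(B'_{cr}(x'))}\le C.
\]
These bounds hold in the first case too. Together with \eqref{fl} they give $f\in C^{1,\alpha}$. The other assertions follow from Schauder estimates, Theorem \ref{T1}, Lemma \ref{planes} and \eqref{point}.
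\end{proof}

\subsection{Hodograph transform and optimal regularity}

We write $B_r^+=B_r\cap\{y_d>0\}$, $B_r'=B_r\cap\{y_d=0\}$, and $\nabla'$ for the gradient in $y'$. Boundaries of subsets of $\{y_d=0\}$ are taken in that hyperplane.

Let $x_0$ be as in Proposition \ref{C1a}, and let $z$ be a branching point near $x_0$. Use again the coordinates in which $z=0$, $\nu_K(0)=e_d$ and $V=\omega(b,1)$, and let $\pa K=\{x_d=g(x')\}$. Define $h$ by $u(y',h(y))=\omega y_d$. Then $\pa\Omega$ is the graph of $h(\cdot,0)$, and $\nabla u=\omega(-\nabla'h,1)/\pa_dh$. Set
\[
A_b(p)=\Big(p'+p_d\,b,\ \ 1-b\cdot p'-\frac{1+|p'|^2}{p_d}\Big).
\]
The equation $\Delta u=0$ becomes $\Delta'h=\pa_d\big((1+|\nabla'h|^2)/\pa_dh\big)$, and $F(\nabla u)=-\omega^2A_b(\nabla h)\cdot e_d/\pa_dh$. Put $\Lambda=\{h(\cdot,0)=g\}$, so that $\pa\Lambda$ corresponds to the branching set. After a dilation independent of $z$, the function $h$ is smooth off $\Lambda$ and solves
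\begin{equation}\label{Q}
\left\{\begin{aligned}
&\diver A_b(\nabla h)=0&&\text{in }B_1^+,\\
&h\ge g,\quad A_b(\nabla h)\cdot e_d\le0&&\text{on }B_1',\\
&A_b(\nabla h)\cdot e_d=0&&\text{on }B_1'\setminus\Lambda.
\end{aligned}\right.
\end{equation}
Moreover, for some $L$ independent of $z$,
\begin{equation}\label{norm}
\begin{gathered}
0\in\pa\Lambda,\qquad g(0)=|\nabla g(0)|=0,\qquad\nabla h(0)=e_d,\\
|\nabla h-e_d|\le\tfrac12,\qquad\|h\|_{C^{1,\alpha}}+\|g\|_{C^3}+|b|\le L.
\end{gathered}
\end{equation}
Let $\mu(t)=\frac12+\frac1\pi\arctan t$. The next theorem is proved in Section \ref{S5}.

\begin{theorem}\label{thin}
Let $h$ be smooth off $\Lambda$ and satisfy \eqref{Q} and \eqref{norm}. Put $v=h-g-y_d$, and let $\mu(L)<\beta<1$. There is $C=C(d,\alpha,L,\beta)$ such that at least one of the following holds.
\begin{enumerate}
\item[(1)] $|\nabla'v|\le C|y|^\beta$ in $B_1^+$.
\item[(2)] For some unit vector $e\in\R^{d-1}$ we have $|\nabla'v|\le C|y|^{\mu(b\cdot e)}$ in $B_1^+$, and
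\[
v(y',0)=c\,(y'\cdot e)_+^{1+\mu(b\cdot e)}+o(|y'|^{1+\mu(b\cdot e)})\qquad\text{with }c>0.
\]
Near $0$, the set $\pa\Lambda$ is a $C^{1,\sigma}$ graph for some $\sigma>0$, with normal $e$ at $0$. At each of its points $y$ near $0$, $\liminf_{r\downarrow0}r^{-1-\beta}v(y+re)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
We may assume that $x_0$ is a branching point. Note that $\beta>\mu(b\cdot e)\ge\mu(-|b|)=\gamma(z)$. So in both cases of Theorem \ref{thin}, $|\nabla'v|\le C|y|^{\gamma(z)}$ with $C$ independent of $z$. In particular,
\begin{equation}\label{nuz}
|\nu(x)-\nu(z)|\le C|x-z|^{\gamma(z)}
\end{equation}
for all $x\in\pa\Omega$ and all branching points $z$ near $x_0$.

Let $x,y\in\pa\Omega$, let $z$ be a branching point closest to $x$, and put $r=|x-z|$. Since $\gamma$ is Lipschitz, $s^{\gamma(z)}\le Cs^{\gamma(x)}$ for $r/4\le s\le1$. If $|x-y|\ge r/4$, then \eqref{opt} follows from \eqref{nuz} applied to $x$ and to $y$.

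Suppose that $|x-y|<r/4$. In the coordinates centered at $z$, the ball $B'_{r/2}(x')$ does not meet $\pa\Lambda$. If it lies in $\Lambda$, then $v=0$ on it. Otherwise the functions $\pa_iv$, $i<d$, solve a conormal problem with $C^\alpha$ coefficients and data in $B_{r/2}^+(x')$; see \eqref{lin} below. Schauder estimates then give $|\nabla\nabla'v|\le Cr^{\gamma(z)-1}$ on $B'_{r/4}(x')$. In either case,
\[
|\nu(x)-\nu(y)|\le Cr^{\gamma(x)-1}|x-y|\le C|x-y|^{\gamma(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Up to the dilation, $v(\cdot,0)=f-g$, and $\mu(b\cdot e)=\gamma_e$. If (1) holds for every $\beta$, we get (ii). Otherwise (2) holds for some $\beta$, which gives (i) and the regularity of the branching set. The last assertion in (2) excludes (ii) at the nearby branching points, so they are of type (i). The two types exclude each other because $\gamma_e<1$.
\end{proof}

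\section{Optimal regularity for the quasilinear oblique thin obstacle problem}\label{S5}

In this section we prove Theorem \ref{thin}. We collect linear estimates, classify the global solutions, and conclude by a blow-up argument.

\subsection{Preliminary results}

Let $\|w\|_r=(|B_r^+|^{-1}\int_{B_r^+}|w|^2)^{1/2}$. Let $a$ be a bounded, measurable, uniformly elliptic matrix, not necessarily symmetric. Let $G$ be a bounded vector field, and let $\Lambda\subset\{y_d=0\}$ be closed. We say that $w$ \emph{solves $(a,G,\Lambda)$ in $B_R$} if it is continuous in $B_R^+\cup B_R'$, vanishes on $\Lambda$, is locally $H^1$ away from $\Lambda$, and
\[
\int_{B_R^+}(a\nabla w+G)\cdot\nabla\eta=0\qquad\text{for all }\eta\in C_c^\infty(B_R\setminus\Lambda).
\]
For $k>0$ the truncations $(\pm w-k)^+$ vanish near $\Lambda$, so they satisfy Caccioppoli's inequality. Letting $k\to0$, and using De Giorgi's iteration, we get
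\begin{equation}\label{DG}
r\|\nabla w\|_{r/2}\le C\big(\|w\|_r+r\sup_{B_r^+}|G|\big),\qquad\sup_{B_{r/2}^+}w^\pm\le C\big(\|w^\pm\|_r+r\sup_{B_r^+}|G|\big),
\end{equation}
with $C$ independent of $\Lambda$. The bound for $w^+$ also holds for subsolutions with $w\le0$ on $\Lambda$.

Write $y=(y_1,y'',y_d)$ and $\Lambda_0=\{y_1\le0,\ y_d=0\}$. If $\Lambda=\{y_1\le\psi(y''),\ y_d=0\}$ with $\psi$ Lipschitz, composition with the \emph{shear} $y\mapsto y+\psi(y'')e_1$ gives a problem of the same type with $\Lambda_0$. Halving the polar angle in the $(y_1,y_d)$ plane is a bi-Lipschitz map from the half-space to a quadrant. An even reflection across the conormal face then gives a Dirichlet problem in a half-ball, for an operator in divergence form.

Hence solutions with $\Lambda=\Lambda_0$ satisfy H\"older estimates up to the boundary. When $G=0$, non-negative solutions satisfy Harnack's inequality away from $\Lambda_0$. We also have the boundary Harnack principle (\cite{CFMS}; see \cite{KKPT} for non-symmetric matrices). It states that if $w$ and $H>0$ solve $(a,0,\Lambda_0)$ in $B_1$, then
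\begin{equation}\label{BH}
\sup_{B_{1/2}^+}H\le CH(e_d/2),\qquad\Big\|\frac wH\Big\|_{C^{\sigma_0}(B_{1/2}^+)}\le C\frac{\|w\|_1}{H(e_d/2)},
\end{equation}
where $C$ and $\sigma_0>0$ depend only on $d$ and the ellipticity. By scaling, any two positive solutions in the whole half-space are proportional.

The matrix $DA_b(p)$ is elliptic, since $DA_b(p)\xi\cdot\xi=|\xi'-\xi_dp'/p_d|^2+\xi_d^2/p_d^2$. Set $\bar a=\int_0^1DA_b(e_d+t(\nabla h-e_d))\,dt$ and $a=DA_b(\nabla h)$. As $A_b(e_d)\cdot e_d=0$, problem \eqref{Q} implies that in $B_1$
\begin{equation}\label{lin}
v\text{ solves }(\bar a,\bar a\nabla g,\Lambda),\qquad\pa_iv\text{ solves }(a,a\nabla\pa_ig,\Lambda)\quad\text{for }i<d.
\end{equation}
Moreover $v$ is a supersolution: $\int\bar a(\nabla v+\nabla g)\cdot\nabla\eta\ge0$ for all $0\le\eta\in C_c^\infty(B_1)$. Both matrices are $C^\alpha$, and at the origin they equal
\[
a_b=\begin{pmatrix}I&b\\-b^T&1\end{pmatrix}.
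\]
This matrix corresponds to the Laplacian, with conormal derivative $\pa_d-b\cdot\nabla'$.

For a unit vector $e\in\R^{d-1}$, put $\zeta=y'\cdot e+iy_d$ and $\mu=\mu(b\cdot e)$. Using $\arg(-\zeta)\in[-\pi,0]$, define
\[
U_e=-\im(-\zeta)^\mu,\qquad P_e=\frac{\im(-\zeta)^{1+\mu}}{1+\mu}.
\]
Since $\cos\pi\mu+(b\cdot e)\sin\pi\mu=0$, both functions solve $(a_b,0,\{y'\cdot e\le0\})$. We have $\pa_eP_e=U_e$, and $U_e\ge c_Ry_d$ in $B_R^+$ with $c_R>0$. Also $\pa_dP_e<0$ on $\{y'\cdot e<0,\ y_d=0\}$.

The first lemma is a variant of the positivity lemma of \cite{ACS}.

\begin{lemma}\label{pos}
There is $\eps=\eps(d,\alpha,L)>0$ with the following property. Let $w$ solve $(a,G,\Lambda)$ in $B_1$, where $|b|\le L$ and $\|a-a_b\|_{C^\alpha}+\|G\|_{C^\alpha}\le\eps$. If $w\ge y_d-\eps$ in $B_1^+$, then $w\ge0$ on $B_{1/4}'$.
\end{lemma}

\begin{proof}
Let $q$ be the bounded harmonic extension of a smooth non-negative function on $\R^{d-1}$ which vanishes on $B'_{1/4}$ and equals $1$ outside $B'_{1/3}$. Fix $\delta>0$ so small that $\phi_0=y_d/2-\delta q$ satisfies $a_b\nabla\phi_0\cdot e_d\ge1/4$ on $B_1'$. Let $\diver(a\nabla\phi+G)=0$ in $B_1^+$, with $\phi=\phi_0$ on $\pa B_1^+$. By Schauder estimates, $\|\phi-\phi_0\|_{C^1(B_{1/2}^+)}\le C\eps$.

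For small $\eps$ we thus have $(a\nabla\phi+G)\cdot e_d>0$ on $B'_{1/2}$, so that $\phi$ is a subsolution. We also have $\phi\le w$ on $\Lambda$ and on the spherical part of $\pa B_{1/2}^+$. Testing with $(\phi-w-k)^+$, $k>0$, gives $\phi\le w$ in $B_{1/2}^+$. Finally, $\phi=0$ on $B_{1/4}'$.
\end{proof}

\begin{lemma}\label{exp}
Let $\tau,\beta\in(0,1)$ and $M\ge1$. Let $H>0$ solve $(a_0,0,\Lambda_0)$ in $B_2$, with $m(r):=H(re_d)\ge r^\beta/M$ for $r\le1$. Let $w$ solve $(a,G,\Lambda_0)$ in $B_1$, and suppose that
\[
|a-a_0|\le\eps|y|^\tau,\qquad|G|\le\eps,\qquad\|w-c_0H\|_1\le\eps,\qquad|c_0|\le M.
\]
If $\eps$ is small, there is $c\in\R$ such that $|c-c_0|\le C\eps$ and $\|w-cH\|_r\le C\eps r^\sigma m(r)$ for $r\le1$. The constants $C$, $\sigma\in(0,1-\beta)$ and the threshold for $\eps$ depend only on $d,\tau,\beta,M$ and the ellipticity.
\end{lemma}

\begin{proof}
Let $\tau'=\min\{\tau,1-\beta\}$. Given $c_j$ and $r=\theta^j$, put
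\[
E_j=\|w-c_jH\|_r/m(r),\qquad\eps_j=\eps r^{\tau'}(1+|c_j|+E_j).
\]
Let $\tilde w$ solve $(a_0,0,\Lambda_0)$ in $B_{r/2}$, with $\tilde w=w$ on the spherical boundary. The energy estimate, Poincar\'e's inequality, \eqref{DG} and \eqref{BH} give
\[
\|w-\tilde w\|_{r/2}\le C\eps\,(r^\tau\|w\|_r+r)\le C\eps_j\,m(r).
\]
Let $c_{j+1}$ be the value of $\tilde w/H$ at $0$. Apply \eqref{BH} to $\tilde w-c_jH$, and use the bound $m(r)\le C_\theta m(\theta r)$ given by Harnack's inequality. We get
\[
|c_{j+1}-c_j|\le C(E_j+\eps_j),\qquad E_{j+1}\le C\theta^{\sigma_0}E_j+C_\theta\eps_j.
\]
Fix $0<\sigma<\min\{\sigma_0,\tau'\}$, and then $\theta\le1/4$ with $C\theta^{\sigma_0}\le\theta^\sigma/2$. For small $\eps$, induction gives $E_j+|c_{j+1}-c_j|\le C\eps\theta^{j\sigma}$ and $|c_j|+E_j\le M+1$. Take $c=\lim c_j$.
\end{proof}

\subsection{Classification of global solutions}

Once convexity is known, the next lemma is a local version of \cite[Theorem 4.1]{FR}, and we follow the scheme of \cite{CRS}.

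\begin{lemma}\label{class}
Let $\beta\in(0,1)$. Let $v$ be continuous and locally $H^1$ in $\{y_d\ge0\}$, with $v(\cdot,0)\ge0$ and $v(0)=0$. Put $\Lambda=\{v(\cdot,0)=0\}$. Suppose that $v$ solves $(a_b,0,\Lambda)$ in every ball, that $\int a_b\nabla v\cdot\nabla\eta\ge0$ for all $0\le\eta\in C_c^\infty(\R^d)$, and that for $R\ge1$
\begin{equation}\label{grow}
\sup_{B_R^+}|v|\le R^{1+\beta},\qquad\sup_{B_R^+}|\nabla'v|+R\|\nabla\nabla'v\|_R\le C\|\nabla'v\|_{2R}\le C'R^\beta.
\end{equation}
Then $v=-\kappa y_d$ or $v=\kappa P_e(\cdot-te)$, for some $\kappa,t\ge0$ and some unit vector $e\in\R^{d-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1. Convexity.} For $s\in\R^{d-1}$, the function $q=2v-v(\cdot+s)-v(\cdot-s)$ is a subsolution off $\Lambda$, and $q\le0$ on $\Lambda$. By \eqref{DG} and \eqref{grow},
\[
\sup_{B_R^+}q^+\le C\|q\|_{2R}\le C|s|^2R^{\beta-1}\to0\qquad\text{as }R\to\infty.
\]
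So $v$ is convex in $y'$, and $\Lambda$ is convex. If $\Lambda=\R^{d-1}$, odd reflection and Liouville's theorem give $v=-\kappa y_d$, and $\kappa\ge0$ because $v$ is a supersolution. From now on $\Lambda\ne\R^{d-1}$, so that $\nabla'v\not\equiv0$.

\medskip\noindent\emph{Step 2. The cone $\Sigma=\bigcap_{R>0}R^{-1}\Lambda$ has interior points.} Otherwise $\Sigma$ lies in a subspace of dimension $d-2$, and has zero capacity in $\R^d$. Fix $\beta'\in(\beta,1)$. Since $R^{-\beta'}\|\nabla'v\|_R\to0$, there are $R_j\to\infty$ such that the functions $v_j=v(R_j\,\cdot)/(R_j\|\nabla'v\|_{R_j})$ satisfy
\[
\|\nabla'v_j\|_1=1,\qquad\|\nabla'v_j\|_R\le R^{\beta'}\quad\text{for }R\ge1.
\]
By \eqref{grow}, the fields $\nabla'v_j$ are locally bounded, and a subsequence converges weakly in $H^1_{\rm loc}$ to a field $X$ with $\|X\|_1=1$. The components of $X$ solve the conormal problem for $a_b$ away from $\Sigma$, and hence across $\Sigma$. They grow sublinearly, so the gradient estimate for this constant coefficient problem shows that $X$ is constant. Taking traces, we get $v_j(y',0)\to X\cdot y'$. This contradicts $v_j(\cdot,0)\ge0$.

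\medskip\noindent\emph{Step 3. Conclusion.} By Step 2, $\Lambda$ is an entire Lipschitz subgraph. The tangential derivatives of $v$ are $H^1_{\rm loc}$ weak solutions with zero trace on $\Lambda$. They are therefore continuous and solve $(a_b,0,\Lambda)$. If $-e'\in\Sigma$, convexity gives $\pa_{e'}v\ge0$ on $\{y_d=0\}$. By sublinear growth, the same holds in the half-space.

These directions span $\R^{d-1}$, and positive solutions are proportional. Hence $\nabla'v=we$, for a fixed unit vector $e$ and a positive solution $w$. It follows that $\Lambda=\{y'\cdot e\le t\}$ with $t\ge0$, and then that $w=\kappa U_e(\cdot-te)$. The harmonic function $v-\kappa P_e(\cdot-te)$ depends only on $y_d$, and the two boundary conditions force it to vanish.
\end{proof}

\subsection{The endpoint estimate}

\begin{proof}[Proof of Theorem \ref{thin}]
Applying \eqref{DG} to the two problems in \eqref{lin}, we get
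\begin{equation}\label{grad}
\sup_{B_r^+}|\nabla'v|\le C\Big(r^{-1}\sup_{B_{4r}^+}|v|+r\Big)\qquad\text{for }r\le\tfrac14.
\end{equation}
Suppose that for each $k$ there is a solution $v=v^k$, with vector $b_k$, for which both (1) and (2) fail with $C=k^2$. We may assume that $b_k\to b$. We show that, along a subsequence, (2) holds with a constant $O(k)$. Below, constants do not depend on $k$, and $o(1)$ refers to $k\to\infty$.

\medskip\noindent\emph{Step 1. Blow-up.} Since (1) fails, \eqref{grad} shows that for large $k$ we have $\sup_{B_r^+}|v|>kr^{1+\beta}$ for some $r$. Let $r_k$ be the largest radius at which equality holds. As $v$ is uniformly bounded, $r_k\to0$. The functions $v_k(y)=v(r_ky)/(kr_k^{1+\beta})$ satisfy
\begin{equation}\label{vk}
\sup_{B_1^+}|v_k|=1,\qquad\sup_{B_R^+}|v_k|\le R^{1+\beta}\quad\text{for }1\le R\le1/r_k.
\end{equation}
They solve the rescaled problems \eqref{lin}, with contact sets $\Lambda_k$. The matrices tend to $a_b$ in $C^\alpha_{\rm loc}$, and the vector fields are $O(r_k^{1-\beta}/k)$ in $C^\alpha_{\rm loc}$.

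By \eqref{DG}, $v_k$ is locally bounded in $H^1$, and $\nabla'v_k$ is locally bounded in $H^1\cap L^\infty$. In particular the traces of $v_k$ are locally equi-Lipschitz. The H\"older estimate for the Dirichlet problem then shows that the $v_k$ are locally equicontinuous. Along a subsequence, $v_k\to v_\infty$ locally uniformly and $\nabla'v_k\to\nabla'v_\infty$ in $L^2_{\rm loc}$. The limit is not zero, and it satisfies the hypotheses of Lemma \ref{class}. So it has one of the two forms given there, with $\kappa>0$.

If $v_\infty=-\kappa y_d$, or if $t>0$, then $-v_\infty\ge cy_d$ near $0$. Lemma \ref{pos}, applied to a rescaling of $-v_k$, shows that $v_k(\cdot,0)$ vanishes near $0$. This contradicts $0\in\pa\Lambda_k$. Hence, after a rotation, $v_\infty=\kappa P_{e_1}$. We write $U=U_{e_1}$.

\medskip\noindent\emph{Step 2. The set $\pa\Lambda_k$ is Lipschitz.} Fix $R,\eta>0$, and let $e'\in\R^{d-1}$ be a unit vector with $e'\cdot e_1\ge\eta$. Then $\pa_{e'}v_\infty\ge cy_d$ in $B_{2R}^+$. By \eqref{DG}, $(\pa_{e'}v_k)^-\to0$ uniformly in $B_R^+$. Also $\pa_{e'}v_k$ converges uniformly away from $\{y_d=0\}$. Thus $\pa_{e'}v_k\ge cy_d-o(1)$ in $B_R^+$, uniformly in $e'$. By Lemma \ref{pos}, $\pa_{e'}v_k\ge0$ on $B'_{R/4}$ for large $k$. Since $\eta$ and $R$ are arbitrary, in $B_{10}'$ we have
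\[
\Lambda_k=\{y_1\le\psi_k(y'')\},\qquad\psi_k(0)=0,\qquad\operatorname{Lip}\psi_k=o(1).
\]

\noindent\emph{Step 3. The set $\pa\Lambda_k$ is $C^{1,\sigma}$.} Let $X_k$ be the composition of $\nabla'v_k$ with the shear defined by $\psi_k$. Its components solve problems $(\hat a_k,\hat G,\Lambda_0)$ in $B_8$, with $|\hat a_k-a_b|+|\hat G|=o(1)$ uniformly. Moreover $X_k\to\kappa Ue_1$ in $L^2$. Let $H_k>0$ solve $(\hat a_k,0,\Lambda_0)$ in $B_8$, with $H_k=U$ on the spherical boundary. Then $H_k\to U$ in $H^1$ and locally uniformly. We claim that for large $k$
\begin{equation}\label{low}
H_k(z+re_d)\ge cr^\beta\qquad\text{for all }z\in\pa\Lambda_0\cap B_2\text{ and }r\le1.
\end{equation}
Take any $z_k\in\pa\Lambda_0\cap B_2$ and $s_k\le1$. Along a subsequence, the functions $H_k(z_k+s_k\,\cdot)/H_k(z_k+s_ke_d)$ converge to a positive solution of $(a_b,0,\Lambda_0)$ in $B_2$. By \eqref{BH}, the limit is at least $c_1U$ in $B_{1/2}^+$, with $c_1$ independent of the sequences. The degree of $U$ is less than $\beta$, so we can fix $\theta<1/2$ with $c_1U(\theta e_d)>\theta^\beta$. For large $k$ we then have $H_k(z+\theta se_d)\ge\theta^\beta H_k(z+se_d)$ for all such $z$ and all $s\le1$. Iteration and Harnack's inequality give \eqref{low}.

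Now apply Lemma \ref{exp} at each such $z$, with $a=a_0=\hat a_k$, and then apply \eqref{DG} to the difference. We obtain vectors $\xi(z)=\kappa e_1+o(1)$ such that
\[
\sup_{B_r^+(z)}|X_k-\xi(z)H_k|\le o(1)\,r^\sigma H_k(z+re_d)\qquad\text{for }r\le\tfrac12.
\]
Comparing these estimates for $z$ and $\tilde z$ at the point $z+|z-\tilde z|e_d$ gives $[\xi]_{C^\sigma}=o(1)$. Harnack's inequality also gives
\begin{equation}\label{ratio}
\Big|\frac{X_k}{H_k}(z+re_1)-\xi(z)\Big|\le o(1)\,r^\sigma.
\end{equation}
So for small $s>0$ the level sets $\{v_k(\cdot,0)=s\}$ are graphs in the direction $e_1$, and their slopes converge uniformly to $-\xi''/\xi_1$ as $s\downarrow0$. Therefore $\|\psi_k\|_{C^{1,\sigma}}=o(1)$ in $\{|y''|<2\}$. By \eqref{low} and \eqref{ratio}, we also have $\pa_1v_k(y+re_1)\ge cr^\beta$ for $y\in\pa\Lambda_k\cap B_1$ and small $r$. After integration, this gives the last assertion of (2).

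\medskip\noindent\emph{Step 4. The exact exponent.} Let $e^k$ be the outer normal of $\Lambda_k$ at $0$, and put $\mu_k=\mu(b_k\cdot e^k)<\beta$. Rotate $\R^{d-1}$, and $b_k$ with it, by an angle $o(1)$, so that $e^k=e_1$. Now $\nabla\psi_k(0)=0$. After the corresponding shear, Step 3 gives
\[
|\hat a_k-a_{b_k}|\le o(1)\,|y|^{\min\{\alpha,\sigma\}}\qquad\text{in }B_1^+.
\]
Let $U_k$ be the function $U_{e_1}$ associated with $b_k$; it has degree $\mu_k$. Lemma \ref{exp}, with $a_0=a_{b_k}$ and $H=U_k$, gives $\sigma'>0$ and $\xi_k=\kappa e_1+o(1)$ such that
\[
\|X_k-\xi_kU_k\|_r\le Cr^{\mu_k+\sigma'}\qquad\text{for }r\le1.
\]
By \eqref{DG}, $|\nabla'v_k|\le C|y|^{\mu_k}$ in $B_1^+$. By the H\"older estimates, for fixed $k$ we have $r^{-\mu_k}X_k(r\,\cdot)\to\xi_kU_k$ locally uniformly as $r\to0$. Integrating the first component along $e_1$ yields the expansion in (2).

It remains to scale back. For $|y|\le r_k$,
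\[
|\nabla'v(y)|\le Ckr_k^\beta\,(|y|/r_k)^{\mu_k}\le Ck|y|^{\mu_k}.
\]
For $r_k\le|y|<1$, we get $|\nabla'v(y)|\le Ck|y|^\beta\le Ck|y|^{\mu_k}$ from \eqref{grad}, \eqref{vk} and \eqref{norm}. Thus (2) holds with the constant $Ck<k^2$, a contradiction.
\end{proof}

\appendix
\section{Explicit solutions}

We use the classical complex variable method of groundwater flow \cite{PK}. It is enough to work in $\R^2=\mathbb C$, with $V=i$, and then add dummy variables. Let $Z$ be a conformal map defined in part of $\mathbb H=\{\im\zeta>0\}$. Put $u=\im Z^{-1}$ on its image $\Omega$, and $u=0$ elsewhere. In $\Omega$ we have
\begin{equation}\label{conf}
\pa_2u=\frac{\re Z'}{|Z'|^2},\qquad F(\nabla u)=\frac{1-\re Z'}{|Z'|^2}.
\end{equation}
We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that $\overline\Omega$ contains an arc which leaves $p\in\pa\Omega$ in the direction $-V$. If $\varphi^+$ touches $u$ from above at $p$, then $\varphi\ge0=\varphi(p)$ on this arc. Hence $\nabla\varphi(p)\cdot V\le0$, and $F(\nabla\varphi(p))\ge0$.
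\end{itemize}

\subsection{Sharpness at contact points}\label{A1}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Let $\theta\in[-\pi,0]$, and let $K=\{\im(e^{-i\theta}z)\le0\}$ near $0$. Then $\omega=\cos\theta$ and $\gamma=\frac12+\frac\theta\pi$. Define $Z$ by $Z(0)=0$ and $Z'=e^{i\theta}\Phi$, where $\arg(-\zeta)\in[-\pi,0]$ and
\[
\Phi(\zeta)=\begin{cases}\omega^{-1}-(-\zeta)^\gamma&\text{if }\omega>0,\\ -\pi^{-1}\log(-\zeta)&\text{if }\omega=0,\\ \omega^{-1}+(-\zeta)^\gamma&\text{if }\omega<0.\end{cases}
\]
In each case $\im\Phi>0$ in $\overline{\mathbb H}\setminus(-\infty,0]$, and $\Phi>0$ on the negative axis near $0$. Integrating along segments, we see that $Z$ is injective on a small closed half-disc. The function $\im(e^{-i\theta}Z)$ vanishes on the negative axis, is positive just above it near $0$, and increases with $\re\zeta$. So $Z$ maps the negative radius into $\pa K$, and the rest of a small half-disc into $D$. We take for $\B$ a small disc about $0$ which misses the image of the semicircle.

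We have $\re Z'=1$ for $\zeta>0$, since $\theta-\pi\gamma=-\pi/2$, and $\re Z'\le1$ for $\zeta<0$. By \eqref{conf}, $u$ is a classical solution away from $0$, and $0$ is a branching point. If $\omega\le0$, the free boundary leaves $0$ in the direction $-i$, and $(*)$ gives the viscosity condition there. If $\omega>0$, then $u$ is $C^1$ in $\overline\Omega$ and $F(\nabla u(0))=0$. In this case, for small $\zeta>0$,
\[
\dist(Z(\zeta),K)=\frac{\sin\pi\gamma}{1+\gamma}\,\zeta^{1+\gamma},\qquad|Z(\zeta)|\sim\zeta/\omega.
\]
So no exponent larger than $\gamma$ is possible at $0$.
\end{proof}

\subsection{An interior singular point with a half-plane blow-up}\label{A2}

The following solution is a front with infinitely many thin channels attached. The logarithmic terms are those of the Saffman--Taylor fingers \cite{ST}.

\begin{proposition}
There is a Lipschitz viscosity solution in $\R^2$, with $K=\emptyset$ and $V=e_2$, such that $u(x)=x_2^++o(|x|)$ and $\{-tV:t\ge0\}\subset\pa\Omega$. By Theorem \ref{T1}, $\pa\Omega$ is not $C^{1,\alpha}$ near $0$.
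\end{proposition}

\begin{proof}
Let $\mathcal A=\{\pm2^{-k}:k\ge1\}$, and define on $\mathbb H$
\[
Z(\zeta)=\zeta+i\sum_{a\in\mathcal A}|a|^3\log\Big(1-\frac\zeta a\Big),\qquad\text{so that}\qquad Z'(\zeta)=1+i\sum_{a\in\mathcal A}\frac{|a|^3}{\zeta-a}.
\]
Since $\re Z'\ge1$, the map $Z$ is injective, and $Z^{-1}$ extends to a $1$-Lipschitz map on $\overline\Omega$ which is real on $\pa\Omega$. Thus $u$ is Lipschitz. By \eqref{conf}, it is non-decreasing in $x_2$.

As $\zeta\to0$ non-tangentially, dominated convergence and the symmetry of $\mathcal A$ give $Z\to0$ and $Z'\to1$. Hence $u_r\to x_2$ in the upper half-plane. By monotonicity, $u_r\to0$ in the lower one.

Let $p\in\pa\Omega$ and $s=Z^{-1}(p)$. Then $s\notin\mathcal A$, because $\im Z\to-\infty$ at the points of $\mathcal A$. If $s\ne0$, then $Z$ extends conformally across $s$, with $\re Z'=1$ on the real axis. So $u$ is a classical solution near $p$.

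As $\zeta\to0$ in any manner, $\re Z\to0$ and $\limsup\im Z\le0$. So if $s=0$, then $p=-it$ for some $t\ge0$. Conversely, all these points lie on $\pa\Omega$, since the curves $\{Z(a+i\tau):0<\tau\le a\}$, with $a=2^{-k}$, accumulate on the whole ray.

At $p=-it$, the condition for test functions from above follows from $(*)$. By monotonicity, $u(p+x)\le u(x)=x_2^++o(|x|)$. So a test function from below has gradient $\lambda e_2$ with $0\le\lambda\le1$, and $F(\lambda e_2)\le0$.
\end{proof}

\end{document}
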